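\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\gamma^{\mathrm{ID}}}

\title{A short proof of an upper bound for identifying codes\\ in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An identifying code of a graph $G$ is a set of vertices whose intersections with the closed neighbourhoods of $G$ are nonempty and pairwise distinct. Let $\M(G)$ be the least size of such a set. Foucaud, Klasing, Kosowski and Raspaud proved that a connected triangle-free graph with $n$ vertices and maximum degree $\Delta\ge 3$ satisfies $\M(G)\le n-n/\big(\Delta+\frac{3\Delta}{\ln\Delta-1}\big)$. We give a self-contained proof, about one page long, of the stronger bound $\M(G)\le n-\frac{n}{\Delta+4}$. The same counting argument gives $\M(G)\le n-\frac{n}{13(\Delta-1)}$ for every nontrivial connected graph that has an identifying code.
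\end{abstract}

\section{Introduction}

Karpovsky, Chakrabarty and Levitin~\cite{KCL} introduced identifying codes as a model for locating a faulty processor in a network. A basic extremal question is how many vertices can always be left out of such a code when the maximum degree is given. For triangle-free graphs, the answer was found asymptotically by Foucaud, Klasing, Kosowski and Raspaud~\cite{FKKR}. The purpose of this paper is to give a short proof of their theorem.

\subsection{Notations and definitions}

Throughout, $G=(V,E)$ is a finite simple graph with $n$ vertices and maximum degree $\Delta$. The \emph{ball} $B(v)$ consists of $v$ and its neighbours, and these are the vertices that $v$ \emph{dominates}. For $C\subseteq V$, we write $G[C]$ for the subgraph induced by $C$, and $N(C)$ for the set of vertices with a neighbour in $C$. The path on three vertices is denoted by $P_3$.

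The \emph{trace} of a vertex $v$ on $C$ is the set $B(v)\cap C$. We let $t(C)$ be the number of distinct nonempty traces on $C$, so that $C$ is an \emph{identifying code} exactly when $t(C)=n$. Such a code exists if and only if no two vertices have the same ball, and $G$ is then \emph{identifiable}. In this case $\M(G)$ is the least size of an identifying code, and we put
\[
s=n-\M(G).
\]
In a triangle-free graph, two vertices with the same ball form a component. So connected triangle-free graphs with $n\ge 3$ are identifiable. Two distinct vertices with the same set of neighbours are \emph{false twins}.

Finally, we call a set $C\subseteq V$ \emph{solid} if every component of $G[C]$ has at least three vertices.

\subsection{Main theorem and earlier work}

It is conjectured in~\cite{FKKR} that $\M(G)\le n-\frac n\Delta+c$ for every nontrivial connected identifiable graph, where $c$ is an absolute constant. The main theorem of that paper is the following.

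\begin{theorem}[\cite{FKKR}]\label{thm:FKKR}
If $G$ is a connected identifiable triangle-free graph with $n$ vertices and maximum degree $\Delta\ge3$, then
\[
\M(G)\le n-\frac{n}{\Delta+\frac{3\Delta}{\ln\Delta-1}}.
\]
\end{theorem}

The original proof has two cases, according to the number of false twins. When there are few, it takes the complement of an independent set supplied by a theorem of Shearer. It then repairs this set around an induced matching, using an orientation argument and the better of two auxiliary codes.

Foucaud and Perarnau~\cite{FP} used the Lov\'asz Local Lemma to obtain $n-n/\Theta(\Delta)$ for graphs of bounded clique number, with a constant too large to give Theorem~\ref{thm:FKKR}, and $n-n/\Theta(\Delta^3)$ in general. Chakraborty, Foucaud, Henning and Lehtil\"a~\cite{CFHL} settled the conjecture for triangle-free graphs by proving $\M(G)\le n-\frac{n-1}{\Delta}$ for $\Delta\ge 3$. This sharp bound implies Theorem~\ref{thm:FKKR}. Its proof is an induction that starts from a separate paper on trees~\cite{CFHLtrees} and keeps track of a list of exceptional graphs.

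We prove Theorem~\ref{thm:FKKR} with $\frac{3\Delta}{\ln\Delta-1}$ replaced by $4$. This does not reach the bound of~\cite{CFHL}; the contribution is the proof. It relies on no outside result, has no exceptional graphs, and needs no separate treatment of leaves or false twins.

\subsection{Organization of the paper}

Section~\ref{sec:bound} contains the whole proof. The later sections are by-products: Section~\ref{sec:other} treats graphs without false twins and graphs with triangles, and Section~\ref{sec:algo} turns the proof into an algorithm.

\section{The upper bound}\label{sec:bound}

\subsection{Proof ideas}

We bound $n$ in terms of $s$. The vertices outside a solid set have at most $s$ nonempty traces on it, and each of these traces is shared by at most $\Delta-1$ vertices. It is therefore enough to find a solid dominating set of size at most $5s$. We obtain one from a maximal induced packing of copies of $P_3$, by enlarging it twice.

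The two lemmas below are essentially known. Lemma~\ref{lem:traces} is the refinement argument for Bondy's theorem~\cite{Bondy}, and versions for identifying codes appear in~\cite{FGKNPV} and~\cite{CFHL}. The first assertion of Lemma~\ref{lem:solid} is observed in~\cite{CFHL}. The idea of counting traces outside a dominating set with the help of private neighbours comes from work on locating-dominating sets~\cite{GGM,FHLS}. What we add is the use of the packing to build a small solid dominating set.

\subsection{Preliminary results}

\begin{lemma}\label{lem:traces}
If $G$ is identifiable, then $t(C)\le |C|+s$ for every $C\subseteq V$.
\end{lemma}

\begin{proof}
Suppose that $t(C)<n$. Then either some vertex $x$ has an empty trace, or two vertices share a nonempty trace, in which case we take a vertex $x$ lying in exactly one of their balls. Adding $x$ to $C$ keeps distinct traces distinct, and it either creates the new trace $\{x\}$ or splits the shared trace. So $t$ increases. After at most $n-t(C)$ such additions we reach an identifying code. Hence $n-s\le |C|+n-t(C)$.
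\end{proof}

\begin{lemma}\label{lem:solid}
Let $C$ be a solid set in an identifiable triangle-free graph $G$. Then no vertex of $C$ shares its trace on $C$ with another vertex of $G$. Consequently, the vertices outside $C$ have at most $s$ distinct nonempty traces on $C$.
\end{lemma}

\begin{proof}
Suppose that $v\in C$ and $u\ne v$ have the same trace. It contains $v$, so $u$ and $v$ are adjacent. It contains no vertex other than $u$ and $v$, since such a vertex would complete a triangle. Thus the component of $v$ in $G[C]$ lies within $\{u,v\}$, a contradiction.

The vertices of $C$ therefore account for $|C|$ nonempty traces that no other vertex has. By Lemma~\ref{lem:traces}, there are at most $s$ others.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
If $G$ is a connected triangle-free graph with $n\ge3$ vertices and maximum degree $\Delta$, then
\[
\M(G)\le n-\frac{n}{\Delta+4}.
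\]
\end{theorem}

\begin{proof}
We show that $n\le(\Delta+4)s$.

\medskip\noindent\textbf{Step 1: packing.}
Let $A\subseteq V$ be maximal under inclusion such that every component of $G[A]$ is a $P_3$, and let $m$ be the number of these components. The set $A$ is solid, and it is nonempty because $G$ is connected and not complete.

Consider the traces on the set of the $2m$ ends of these paths. The vertices of a path $xyz$ have traces $\{x\}$, $\{x,z\}$ and $\{z\}$. So Lemma~\ref{lem:traces} gives $3m\le 2m+s$, that is, $m\le s$ and $|A|\le 3s$.

Every vertex is within distance $3$ of $A$. Otherwise, take a shortest path from $A$ to a more distant vertex. Its vertices at distances $2$, $3$ and $4$ from $A$ induce a $P_3$ with no neighbour in $A$, contrary to maximality.

\medskip\noindent\textbf{Step 2: enlarging.}
Given a nonempty solid set $C$, let $W$ be a minimal subset of $N(C)\setminus C$ that dominates all vertices at distance exactly $2$ from $C$. Then $C\cup W$ is solid, and a vertex at distance $d\ge2$ from $C$ is within distance $d-1$ of $C\cup W$.

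By minimality, each $w\in W$ is the only neighbour in $W$ of some vertex at distance $2$ from $C$. That vertex lies outside $C\cup W$ and has trace $\{w\}$ on it. So $|W|\le s$, by Lemma~\ref{lem:solid} applied to $C\cup W$.

Enlarging $A$ twice in this way, we obtain a solid dominating set $D$ with $|D|\le 5s$.

\medskip\noindent\textbf{Step 3: counting.}
The vertices outside $D$ have nonempty traces on $D$, and by Lemma~\ref{lem:solid} they have at most $s$ different ones. Those with a given trace have a common neighbour in $D$. This neighbour is itself adjacent to a vertex of $D$, so there are at most $\Delta-1$ of them. Hence
\[
n\le 5s+(\Delta-1)s=(\Delta+4)s.\qedhere
\]
\end{proof}

Theorem~\ref{thm:FKKR} follows at once. For $\Delta\ge3$, the inequality $\ln x\le x-1$ at $x=\Delta/e^2$ gives $0<\ln\Delta-1\le\Delta/e^2$, and therefore
\begin{equation}\label{eq:compare}
\frac{3\Delta}{\ln\Delta-1}\ge 3e^2>22>4.
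\end{equation}

\section{Bounds for other classes of graphs}\label{sec:other}

For triangle-free graphs that are bipartite, planar or of bounded chromatic number, the bounds of~\cite{FKKR} have the form $n-\frac{n}{\Delta+k}$ with $k\ge9$. They all follow from Theorem~\ref{thm:main}. We consider two further classes.

\subsection{Triangle-free graphs without false twins}

For these graphs, the bound of~\cite{FKKR} is $n-\frac{\ln\Delta-1}{3\Delta}\,n$. By~\eqref{eq:compare}, the next corollary improves it for every $\Delta\ge 3$. (For bipartite graphs other than $P_4$, the better bound $\frac{2n}{3}$ is known~\cite{FL}.)

Here we use a theorem of Foucaud, Henning, L\"owenstein and Sasse~\cite{FHLS}: an identifiable graph without false twins or isolated vertices has a set $L$ of at most $\frac{2n}{3}$ vertices such that the vertices outside $L$ have distinct nonempty traces on $L$.

\begin{corollary}
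If $G$ is a connected triangle-free graph with $n\ge3$ vertices and no false twins, then $\M(G)\le\frac{17n}{18}$.
\end{corollary}

\begin{proof}
Take $L$ as above, and $D$ as in the proof of Theorem~\ref{thm:main}. Since $D$ is solid and dominating, so is $D\cup L$. By Lemma~\ref{lem:solid} and the choice of $L$, the set $D\cup L$ is an identifying code. Thus $n-s\le 5s+\frac{2n}{3}$, which gives $s\ge\frac n{18}$.
\end{proof}

\subsection{Graphs with triangles}

Neither Lemma~\ref{lem:traces} nor Step~1 uses the absence of triangles. They lead to the following bound, which gives the conjectured number of vertices outside the code up to a constant factor. The best earlier general bound that we know of is $n-n/\Theta(\Delta^3)$, from~\cite{FP}.

\begin{theorem}
If $G$ is a connected identifiable graph with $n\ge3$ vertices and maximum degree $\Delta$, then $\M(G)\le n-\frac{n}{13(\Delta-1)}$.
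\end{theorem}

\begin{proof}
Take $A$ as in Step~1, and put $X=N(A)\setminus A$ and $R=V\setminus(A\cup X)$. Since $A$ consists of at most $s$ paths, we have $|A|\le3s$ and $|X|\le(3\Delta-4)s$.

By the maximality of $A$, the graph $G[R]$ has no induced $P_3$, so its components are cliques. As $G$ is connected, we can choose in each of them a vertex with a neighbour in $X$. The chosen vertices form an independent set $I$. Two vertices in different cliques have different nonempty traces on $I$. Two vertices in the same clique have different traces on $X$, since their balls differ. Lemma~\ref{lem:traces}, applied to $X\cup I$, gives
\[
|R|\le |X|+|I|+s.
\]

To bound $|I|$, choose vertices $w_1,\dots,w_r\in X$ one at a time, for as long as possible, so that each $w_i$ has three neighbours $a_i,b_i,c_i\in I$ adjacent to none of $w_1,\dots,w_{i-1}$. Consider the traces on $C=\{w_i,a_i,b_i:1\le i\le r\}$.
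\begin{itemize}
\item The trace of $c_i$ contains no vertex of $I$, and $i$ is the least $j$ for which it contains $w_j$.
\item The trace of $a_i$ or $b_i$ contains exactly one vertex of $I$, namely the vertex itself.
\item The trace of $w_i$ contains at least two vertices of $I$, and $i$ is the greatest $j$ for which it contains $a_j$.
\end{itemize}
These $4r$ traces are nonempty and distinct, so $r\le s$ by Lemma~\ref{lem:traces}. Each $w_i$ has a neighbour in $A$, and hence at most $\Delta-1$ neighbours in $I$. Since the sequence cannot be extended, each vertex of $X$ has at most two neighbours in $I\setminus N(\{w_1,\dots,w_r\})$. Thus $|I|\le(\Delta-1)s+2|X|$, and
\[
n=|A|+|X|+|R|\le(\Delta+3)s+4|X|\le13(\Delta-1)s.\qedhere
\]
\end{proof}

\section{On the complexity of the construction}\label{sec:algo}

The proof of Theorem~\ref{thm:main} applies Lemma~\ref{lem:traces} to only three sets: the set of ends of the paths of $A$, and the two enlargements of $A$. Complete each of them to an identifying code as in that lemma, and let $C^*$ be the smallest of the three codes. Every inequality of the proof then holds with $n-|C^*|$ in place of $s$.

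The set $A$ can be built in one pass over the vertices. Whenever an unmarked vertex has two unmarked neighbours, we add these three vertices to $A$ and mark their balls. Each set $W$ is found in one pass of deletions from $N(C)\setminus C$, keeping count of the neighbours that each vertex has in the current set. Each completion also takes one pass: we maintain the partition of $V$ by traces, and add a vertex whenever this increases $t$. A vertex that fails this test cannot pass it later. In all these passes a vertex is processed in time $O(n)$, which proves the following.

\begin{theorem}
Given a connected triangle-free graph with $n\ge3$ vertices and maximum degree $\Delta$, one can find an identifying code of size at most $n-\frac{n}{\Delta+4}$ in time $O(n^2)$.
\end{theorem}

\begin{thebibliography}{10}

\bibitem{Bondy}
J.~A. Bondy, Induced subsets, \emph{J. Combin. Theory Ser. B} 12 (1972), 201--202.

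\bibitem{CFHLtrees}
D.~Chakraborty, F.~Foucaud, M.~A. Henning and T.~Lehtil\"a, Identifying codes in graphs of given maximum degree: Characterizing trees, \emph{Discrete Math.} 349 (2026), 114826.

\bibitem{CFHL}
D.~Chakraborty, F.~Foucaud, M.~A. Henning and T.~Lehtil\"a, Identifying codes in triangle-free graphs of bounded maximum degree, \emph{J. Graph Theory} (2026), doi:10.1002/jgt.70025; arXiv:2403.17877.

\bibitem{FGKNPV}
F.~Foucaud, E.~Guerrini, M.~Kov\v{s}e, R.~Naserasr, A.~Parreau and P.~Valicov, Extremal graphs for the identifying code problem, \emph{European J. Combin.} 32 (2011), 628--638.

\bibitem{FHLS}
F.~Foucaud, M.~A. Henning, C.~L\"owenstein and T.~Sasse, Locating-dominating sets in twin-free graphs, \emph{Discrete Appl. Math.} 200 (2016), 52--58.

\bibitem{FKKR}
F.~Foucaud, R.~Klasing, A.~Kosowski and A.~Raspaud, On the size of identifying codes in triangle-free graphs, \emph{Discrete Appl. Math.} 160 (2012), 1532--1546; arXiv:1010.5975.

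\bibitem{FL}
F.~Foucaud and T.~Lehtil\"a, Revisiting and improving upper bounds for identifying codes, \emph{SIAM J. Discrete Math.} 36 (2022), 2619--2634.

\bibitem{FP}
F.~Foucaud and G.~Perarnau, Bounds for identifying codes in terms of degree parameters, \emph{Electron. J. Combin.} 19 (2012), P32.

\bibitem{GGM}
D.~Garijo, A.~Gonz\'alez and A.~M\'arquez, The difference between the metric dimension and the determining number of a graph, \emph{Appl. Math. Comput.} 249 (2014), 487--501.

\bibitem{KCL}
M.~G. Karpovsky, K.~Chakrabarty and L.~B. Levitin, On a new class of codes for identifying vertices in graphs, \emph{IEEE Trans. Inform. Theory} 44 (1998), 599--611.

\end{thebibliography}

\end{document}
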